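\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,url}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\vph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lap}{\Delta}
\newcommand{\grad}{\nabla}
\newcommand{\Len}{\mathrm{Length}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{\sc optimal growth of the modulus and delayed regularity under curve shortening flow}
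\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\parskip 8pt
\parindent 0pt

\maketitle

\begin{abstract}
Sobnack and Topping showed that the modulus of the annulus between two nested loops in the plane increases under curve shortening flow. We find the optimal rate of increase, together with optimal analogues in complete surfaces of nonnegative or positive curvature. We also prove a delayed regularity principle for loops, of the kind that motivated their result: if the annulus has area $A$, then an initial length bound for one loop controls the other to all orders after the sharp time $A/\pi$.
\end{abstract}

\section{Introduction}

A family $\ga_t$ of smooth embedded loops in a Riemannian surface solves curve shortening flow if its normal velocity is its geodesic curvature vector. In the plane such a loop loses enclosed area at rate $2\pi$, and by the theorem of Gage, Hamilton and Grayson \cite{GH,grayson} it stays smooth and embedded until no area is left. Two disjoint nested loops stay disjoint, so they go on bounding an annulus, whose area $A$ is constant. This annulus is conformally equivalent to $(0,h)\times S^1$, with $S^1:=\R/\Z$, for a unique $h>0$ called its \textbf{modulus}.

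Sobnack and Topping \cite{ST2} discovered that $h$ is strictly increasing. More generally, in a surface with Gauss curvature $K\geq K_0$ they proved that
\beq
\label{ST_ineq}
\frac{dh}{dt}\geq K_0h,
\eeq
with equality only for a flat cylinder. We know of no later improvement. In the plane \eqref{ST_ineq} gives no rate of growth, and our first result supplies the best possible one.

\begin{thm}
\label{plane_thm}
If two disjoint nested embedded loops in $\R^2$ evolve under curve shortening flow, then the modulus $h$ and area $A$ of the annulus between them satisfy
\beq
\label{plane_ineq}
\frac{dh}{dt}\geq \frac{2}{A}\sinh^2(2\pi h).
\eeq
Equality holds at a given time if and only if the loops are concentric circles.
\end{thm}

Equivalently, $\coth(2\pi h)+4\pi t/A$ is nonincreasing. If the loops enclose areas $A_-<A_+$, then $A_-$ falls to zero at rate $2\pi$, so the quantity
$$\coth(2\pi h)-\frac{A_++A_-}{A_+-A_-}$$
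is nonincreasing, and nonnegative in the limit as the inner loop disappears. It is therefore always nonnegative, which is Carleman's inequality $e^{4\pi h}\leq A_+/A_-$ \cite{carleman}. Theorem \ref{plane_thm} thus says that the flow decreases a deficit in Carleman's inequality.

In a curved surface the number $2\pi$ in \eqref{plane_ineq} has to be replaced. Let $u$ be the harmonic function on the annulus that equals $0$ on one loop and $1$ on the other. Its level sets are smooth loops, and we define
$$\be:=\bigg|\int_0^1\bigg(\int_{\{u=c\}}\ka\,ds\bigg)dc\,\bigg|,$$
where the geodesic curvature $\ka$ is computed with $\grad u$ as the outward direction. In the plane $\be=2\pi$. If the ambient surface $M$ is diffeomorphic to $\R^2$ and has $K\geq 0$, then $\be\geq 2\pi-\int_MK$ by Gauss--Bonnet.

\begin{thm}
\label{main_thm}
Let $M$ be a connected Riemannian surface with $K\geq K_0\in\R$. Suppose that two disjoint embedded loops in $M$ evolve under curve shortening flow and bound an annulus that varies continuously in the Hausdorff sense, with modulus $h$ and area $A$ at time $t$.
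\begin{enumerate}
\item[(i)] In all cases,
$$\frac{dh}{dt}\geq K_0h+\frac{2\be^2h^2}{A}.$$
\item[(ii)] If $M$ is complete and $K_0=0$, then
$$\frac{dh}{dt}\geq \frac{2}{A}\sinh^2(\be h).$$
\item[(iii)] If $M$ is complete and $K_0>0$, then with $a:=\frac12K_0\,\mathrm{Area}(M)\in(0,2\pi]$,
$$\frac{dh}{dt}\geq K_0\,\frac{\sinh(ah)}{a}+\frac{2}{A}\sinh^2(\be h).$$
\end{enumerate}
Equality in (ii) or (iii) forces the annulus to be rotationally symmetric with constant curvature $K_0$.
\end{thm}

Part (iii) implies that $\frac{d}{dt}\log\tanh(ah/2)\geq K_0$, which reduces to \eqref{ST_ineq} in the limit $a\to0$. We will see in Remark \ref{sharp_rmk} that (ii) is optimal for all possible values of $h$, $A$ and $\be$, that the first term in (iii) is optimal for all $h$ and $a$, and that \eqref{ST_ineq} cannot be improved using $h$ and $K_0$ alone. For $K_0<0$ we do not claim that (i) is optimal.

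The monotonicity in \cite{ST2} was motivated by the principle of \textit{delayed parabolic regularity} proposed in \cite{ST1}. This predicts that when two solutions trap a region of area $A$, an arbitrarily wild one inherits quantitative regularity from a tame one after the threshold time $\tau:=A/\pi$. Estimates of this type are known for graphs \cite{ST1,sobnack}, and for curves with radial ends in terms of a swept area \cite{ST3}. The case of loops was left open in \cite{ST2}. We prove it in the following form.

\begin{thm}
\label{delay_thm}
For all $L,\de>0$ and integers $k\geq0$ there exists $C=C(L,\de,k)<\infty$ with the following property. Suppose $\ga^0_t$ and $\ga^1_t$ are disjoint embedded loops in $\R^2$, nested in either order, that evolve smoothly under curve shortening flow for $t\in[0,T)$ and bound an annulus of area $A$. If $\Len(\ga^0_0)\leq L$, then
$$\Len(\ga^1_t)+\sup_{\ga^1_t}|\partial_s^k\ka|\leq C\qquad\text{for all }t\in\Big[\frac A\pi+\de,\,T-\de\Big].$$
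\end{thm}

No smallness of $A/T$ is required. On the other hand, our hypothesis concerns $\ga^0$ at time $0$, whereas the formulation in \cite{ST2} asks for control of $\ga^1_t$ in terms of the regularity of $\ga^0_t$ at the same time $t$. Some such change is unavoidable.

\begin{thm}
\label{example_thm}
Let $A>0$, $B\geq0$ and $T>(A+B)/\pi$. There is a sequence of pairs $\ga^{0,n}_t$, $\ga^{1,n}_t$ of disjoint nested embedded loops in $\R^2$, evolving under curve shortening flow for $t\in[0,T)$ and bounding annuli of area $A$, such that
\begin{enumerate}
\item[(i)] for each $t\in(B/\pi,T)$, the length, the curvature and each derivative of the curvature of $\ga^{0,n}_t$ are bounded independently of $n$, but
\item[(ii)] for each $t<(A+B)/\pi$, the diameter of $\ga^{1,n}_t$ tends to infinity with $n$.
\end{enumerate}
If $B=0$ then $\ga^{0,n}_t$ is one fixed shrinking circle.
\end{thm}

Taking $B=0$ shows that the time $A/\pi$ in Theorem \ref{delay_thm} is sharp, as was shown for graphs in \cite{ST1}. Taking $B=A$ and $t\in(\tau,2\tau)$ shows that the equal-time formulation fails if read literally, however large $T$ is.

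The proof of Theorem \ref{main_thm} starts from the variation formula of \cite{ST2} and compares the annulus with a flat one, which we treat with Laurent series in the tradition of \cite{carleman}. The proof of Theorem \ref{delay_thm} does not use the modulus. It rests on the isoperimetric comparison method of Hamilton \cite{hamilton} and Andrews--Bryan \cite{AB}. The new ingredient there is a barrier that initially allows an arbitrarily short arc to cut off area $A$, and withdraws this allowance at a rate close to $\pi$.

\section{The modulus in conformal coordinates}

We work at one fixed time in the setting of Theorem \ref{main_thm}. The closed annulus $\ca$ can be parametrised conformally, and smoothly up to the boundary, by $\Si:=[0,h]\times S^1$ with coordinate $z=x+iy$. Its metric is then $e^{2\la}(dx^2+dy^2)$, and we may take $u=x/h$. Derivatives and integrals on $\Si$ will refer to the flat metric, with outward normal $\nu$. Thus
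$$-\lap\la=Ke^{2\la}\qquad\text{and}\qquad A=\int_\Si e^{2\la}.$$
Define
$$m(x):=\int_{S^1}\la(x,y)\,dy.$$
The loop $\{x\}\times S^1$ has geodesic curvature $e^{-\la}\la_x$, so its total curvature is $m'(x)$. After replacing $z$ by $h-z$ if necessary, we have
\beq
\label{beta_eq}
\be h=m(h)-m(0)=\int_\Si\la_x.
\eeq

By \cite[Lemma 2.1]{ST2}, applied to the energy $E(u)=\frac1{2h}$, moving the boundary outwards with speed $\vph$ changes the modulus at rate $h^2\int_{\partial\ca}|\grad u|^2\vph\,ds$, computed in the metric of $M$. In that metric $|\grad u|^2=h^{-2}e^{-2\la}$, and under curve shortening flow $\vph\,ds=-\partial_\nu\la\,dy$. Hence
\beq
\label{G_def}
\frac{dh}{dt}=\cg(\la):=-\int_{\partial\Si}e^{-2\la}\,\partial_\nu\la
=\int_\Si\big(2|\grad\la|^2-\lap\la\big)e^{-2\la}.
\eeq
The last integral equals $2\int_\Si|\grad\la|^2e^{-2\la}+\int_\Si K$. Since \eqref{beta_eq} and Cauchy--Schwarz give $\be^2h^2\leq A\int_\Si\la_x^2e^{-2\la}$, part (i) of Theorem \ref{main_thm} follows at once.

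For the sharp estimates we separate the effect of the curvature in a different way.

\begin{lem}
\label{split_lem}
Suppose $K\geq0$ on $\ca$. Let $\tilde\la$ and $H>0$ be the harmonic functions on $\Si$ with the same boundary values as $\la$ and $e^{-2\la}$, respectively. Then $\tilde\la\leq\la$ and
\beq
\label{split_eq}
\frac{dh}{dt}=\cg(\tilde\la)+\int_\Si HKe^{2\la}.
\eeq
\end{lem}

\begin{proof}
The function $v:=\la-\tilde\la$ vanishes on $\partial\Si$ and satisfies $-\lap v=Ke^{2\la}\geq0$, so $v\geq0$. By Green's formula,
$$\cg(\la)-\cg(\tilde\la)=-\int_{\partial\Si}H\,\partial_\nu v=-\int_\Si H\lap v=\int_\Si HKe^{2\la}.\qedhere$$
\end{proof}

\section{Flat annuli}

The metric $e^{2\tilde\la}(dx^2+dy^2)$ is flat, but it will usually have holonomy, so we need more than the planar case of the following inequality.

\begin{lem}
\label{flat_lem}
Suppose $\la$ is smooth and harmonic on $\Si$, and satisfies \eqref{beta_eq} with $\be\in[0,2\pi]$. Then
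$$\cg(\la)\int_\Si e^{2\la}\geq2\sinh^2(\be h),$$
with equality if and only if $\la-\be x$ is constant.
\end{lem}

\begin{proof}
We have $\cg(\la)=2\int_\Si|\grad\la|^2e^{-2\la}$, so the case $\be=0$ is clear. Assume $\be>0$, and translate so that $x\in[-\frac h2,\frac h2]$. Because $m$ is affine, $\la-\be x$ has no flux through the circles $\{x\}\times S^1$, so it is the real part of a holomorphic function $\phi$ on $\Si$. Expand
$$e^{\phi}=\sum_{n\in\Z}c_ne^{2\pi nz},\qquad e^{-\phi}=\sum_{n\in\Z}d_ne^{-2\pi nz},$$
and write $\mu_n:=\be+2\pi n$. The multivalued function $F:=e^{\be z+\phi}$ satisfies $|F|=e^\la$ and $|(1/F)'|=|\grad\la|e^{-\la}$. Parseval's identity then gives
$$\int_\Si e^{2\la}=\sum|c_n|^2\,\frac{\sinh(\mu_nh)}{\mu_n},\qquad
\cg(\la)=2\sum|d_n|^2\mu_n\sinh(\mu_nh),$$
where the quotient is read as $h$ if $\mu_n=0$. By Cauchy--Schwarz,
\beq
\label{CS}
\bigg(\frac12\,\cg(\la)\int_\Si e^{2\la}\bigg)^{1/2}\geq\sum|c_nd_n|\sinh(|\mu_n|h).
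\eeq

The constant Fourier coefficients of $e^\phi e^{-\phi}=1$ and $(e^\phi)'e^{-\phi}=\phi'$ are $1$ and $0$. That is, $\sum c_nd_n=1$ and $\sum nc_nd_n=0$, and so
\beq
\label{winding}
\sum(n+1)c_nd_n=1.
\eeq
The point of this combination is that it omits $n=-1$, the one index for which $|\mu_n|$ can be smaller than $\be$. Indeed $\be\leq2\pi$ implies that $|\mu_n|\geq|n+1|\be$ for every $n$, and hence
\beq
\label{sinh_ineq}
\sinh(|\mu_n|h)\geq|n+1|\sinh(\be h).
\eeq
By \eqref{winding} and \eqref{sinh_ineq}, the right-hand side of \eqref{CS} is at least $\sinh(\be h)$, as required.

Suppose equality holds. Since \eqref{sinh_ineq} is strict when $|n+1|\geq2$, we have $c_nd_n=0$ for those $n$. Equality in \eqref{CS} makes $|c_n|$ a fixed positive multiple of $|\mu_nd_n|$, so in fact $c_n=d_n=0$ for those $n$. Thus $e^{\phi}$ and $e^{-\phi}$ are mutually reciprocal Laurent polynomials in $e^{2\pi z}$. They are therefore monomials, and since $\phi$ is single-valued it is constant. Conversely, if $\phi$ is constant then only $n=0$ contributes and we have equality.
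\end{proof}

The restriction on $\be$ costs nothing in our setting.

\textbf{Claim:} If $M$ is complete with $K\geq0$, then $\be\leq2\pi$.

\begin{proof}
Each level set of $u$ is a two-sided embedded loop. If it is contractible then it bounds a disc $D$, and its total curvature is $\pm(2\pi-\int_DK)$. This lies in $[-2\pi,2\pi]$ because $\int_MK\leq4\pi$, by Gauss--Bonnet or the Cohn-Vossen inequality. If it is not contractible then $M$ is flat, since otherwise $M$ would be a plane, a sphere or a projective plane, and these contain no essential two-sided embedded loop. The loop then lifts to an essential embedded loop in a flat cylinder, and its total curvature is zero.
\end{proof}

The function $\tilde\la$ satisfies \eqref{beta_eq} with the same $\be$ as $\la$, and $\int_\Si e^{2\tilde\la}\leq A$. Lemmas \ref{split_lem} and \ref{flat_lem} therefore show that whenever $M$ is complete with $K\geq0$,
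\beq
\label{combined}
\frac{dh}{dt}\geq\frac2A\sinh^2(\be h)+\int_\Si HKe^{2\la}.
\eeq
This proves part (ii) of Theorem \ref{main_thm}. Equality holds there precisely when $K\equiv0$ on $\ca$ and $\la-\be x$ is constant. In the plane, where $\be=2\pi$, this means that the conformal parametrisation is $z\mapsto z_0+ce^{2\pi z}$, up to a reflection. Theorem \ref{plane_thm} is thus also proved.

\section{Annuli in a positively curved surface}

We turn to part (iii) of Theorem \ref{main_thm}. Here $M$ is a sphere or a projective plane. In the latter case the annulus lifts to the double cover, and passing to this cover only increases $\sinh(ah)/a$. We may therefore assume that $M$ is a sphere. By \eqref{combined}, it is enough to prove that
\beq
\label{H_goal}
\int_\Si He^{2\la}\geq\frac{\sinh(ah)}{a}.
\eeq

In terms of the Poisson kernels $\Pi_0,\Pi_1>0$ of the two ends of $\Si$, for $x\in(0,h)$ we have
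$$H(x,y)=\int_{S^1}\Big(\Pi_0(x,\si)e^{-2\la(0,y+\si)}+\Pi_1(x,\si)e^{-2\la(h,y+\si)}\Big)d\si,$$
where $\Pi_0(x,\cdot)$ and $\Pi_1(x,\cdot)$ have integrals $1-u$ and $u$. Write $w:=e^{-m}$, $w_0:=w(0)$ and $w_1:=w(h)$. If we multiply by $e^{2\la(x,y)}$ and apply Jensen's inequality in $y$ for each fixed $\si$, then we obtain
\beq
\label{jensen}
\int_{S^1}He^{2\la}\,dy\geq\frac{(1-u)w_0^2+uw_1^2}{w^2}.
\eeq
The area of $M$ enters through an upper bound for $w$.

\textbf{Claim:} $w''\geq a^2w$.

\begin{proof}
We use the Alexandrov--Bol inequality, see \cite[\S2.2]{BZ} or \cite[Theorem 1]{topping}. For a disc $D$ with area $S$ and boundary length $\ell$, and any $K_0\in\R$, it states that
$$\ell^2\geq2\Big(2\pi-\int_D(K-K_0)_+\Big)S-K_0S^2.$$
If $\theta$ is the total curvature of $\partial D$ and $K\geq K_0$, then Gauss--Bonnet turns this into $\ell^2\geq2\theta S+K_0S^2$, that is,
$$K_0\ell^2+\theta^2\geq(K_0S+\theta)^2.$$
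We apply this to the two discs bounded by $\{x\}\times S^1$, for which $\theta=\pm m'(x)$. The two values of $K_0S+\theta$ add up to $2a$, so one is at least $a$, and $K_0\ell^2+(m')^2\geq a^2$. Meanwhile
$$-m''=\int_{S^1}Ke^{2\la}\,dy\geq K_0\Big(\int_{S^1}e^\la\,dy\Big)^2=K_0\ell^2.$$
Hence $w''=((m')^2-m'')w\geq a^2w$.
\end{proof}

By the claim and the maximum principle, $w\leq w_0s_0+w_1s_1$, where
$$s_0:=\frac{\sinh(a(h-x))}{\sinh(ah)},\qquad s_1:=\frac{\sinh(ax)}{\sinh(ah)}.$$
With $\xi:=w_1/w_0$ and $p:=s_1/(s_0+s_1)$, the right-hand side of \eqref{jensen} is then at least
$$\frac{f(x)}{(s_0+s_1)^2},\qquad\text{where}\quad f:=\frac{1-u+u\xi^2}{(1-p+p\xi)^2}.$$
The reflection $x\mapsto h-x$ preserves $s_0+s_1$, and replaces $u$ and $p$ by $1-u$ and $1-p$. Because $\sinh(r)/r$ is increasing, we have $p\leq u$ for $x\leq h/2$, and so $q:=p(1-p)\leq u(1-u)$ for all $x$. We compute
$$f(x)f(h-x)=\frac{\xi^2+u(1-u)(\xi-1)^2(\xi+1)^2}{\xi^2+q(\xi-1)^2\big(2\xi+q(\xi-1)^2\big)}\geq1,$$
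using $2\xi+q(\xi-1)^2\leq(\xi+1)^2$. Therefore $f(x)+f(h-x)\geq2$, and
$$\int_\Si He^{2\la}\geq\int_0^h\frac{dx}{(s_0+s_1)^2}
=\int_0^h\frac{\cosh^2(ah/2)}{\cosh^2(a(x-h/2))}\,dx=\frac{\sinh(ah)}a,$$
which is \eqref{H_goal}.

Equality in (iii) requires $K\equiv K_0$ on $\ca$, and equality in \eqref{jensen}. The latter makes $\la(x,y)-\la(0,y+\si)$ independent of $y$ for every $\si$, so $\la$ depends only on $x$. The proof of Theorem \ref{main_thm} is complete.

\begin{rmk}
\label{sharp_rmk}
For any $h,A>0$ and $\be\in[0,2\pi]$, equality in (ii) is attained by $\la=\be x+c$ for suitable $c$. This annulus lies in a flat cylinder, or in a cone whose tip can be rounded off keeping $K\geq0$.

For $K_0>0$ and $a\in(0,2\pi]$, the metric on $\R\times S^1$ with $e^{\la}=aK_0^{-1/2}/\cosh(ax)$ has curvature $K_0$ and area $2a/K_0$. By \eqref{G_def}, the band $|x|\leq h/2$ has $\frac{dh}{dt}=K_0\sinh(ah)/a$. If $a=2\pi$ then the surface is the round sphere, so equality in (iii) is attained. If $a<2\pi$ then it has two conical tips, which can be rounded off keeping $K\geq K_0$ and changing the area as little as we like.

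For $K_0<0$, the same band in the metric with $e^\la=a|K_0|^{-1/2}/\cos(ax)$, where $ah<\pi$, has $\frac{dh}{dt}=K_0\sin(ah)/a$. Letting $a\to0$ in these examples shows that $K_0h$ is the best lower bound depending only on $h$ and $K_0$.
\end{rmk}

\section{Regularity from a length bound}

We now return to the plane and begin the proof of Theorem \ref{delay_thm}. The first task is to reduce it to an estimate on length. That bounded length leads to instant regularity is a familiar idea, see in particular Lauer \cite{lauer}. We include a proof of the version we need.

\begin{lem}
\label{cpt_lem}
Let $L,\de>0$. Suppose $\ga^n_t$ are embedded loops evolving under curve shortening flow for $t\in[0,T_n)$, with $\Len(\ga^n_0)\leq L$, and let $t_n\in[\de,T_n-\de]$. Then a subsequence of the loops $\ga^n_{t_n}$, translated and parametrised at constant speed, converges smoothly to an embedded loop.
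\end{lem}

\begin{proof}
Write $Y:=\int\ka^2ds$ and $X:=\int\ka_s^2\,ds$. Length decreases at rate $Y$, so $Y\leq4L/\de$ at some time in $[0,\de/4]$. Since $Y\cdot\Len\geq4\pi^2$, we have $\sup\ka^2\leq Y^2/(4\pi^2)+2\sqrt{XY}$, and so
$$\frac{dY}{dt}=\int\ka^4ds-2X\leq2Y^3-X.$$
Hence $Y$ stays bounded for a definite time, during which there is a moment when $X$, and therefore $\sup|\ka|$, is bounded in terms of $L$ and $\de$. The standard curvature and derivative estimates \cite{GH,EH} then give $\ep=\ep(L,\de)>0$ and intervals $[s_n,s_n+\ep]\subset[0,\de]$ on which $\ka$ and all its derivatives are bounded independently of $n$. After translating in space and time, a subsequence converges on these intervals to a smooth flow of immersed loops with rotation index $\pm1$.

Let $\ga$ be the final loop of this limit flow, parametrised by arc-length. We claim that $\ga$ is embedded. Suppose that $\ga(\si_1)=\ga(\si_2)$ for distinct points $\si_1,\si_2$ of the domain. The approximating loops are embedded, so the two branches are tangent there, and in a backward parabolic neighbourhood they are ordered graphs over the common tangent. By the strong maximum principle they coincide locally. This applies at every double point, so the identity $\ga(\si_1+\si)=\ga(\si_2\pm\si)$ continues for as long as the two arguments are distinct. With the minus sign they eventually meet, at a point where $\ga'$ would vanish. With the plus sign $\ga$ is a multiple cover, contrary to its rotation index. This proves the claim.

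By \cite{grayson}, the flow from $\ga$ stays smooth and embedded until its enclosed area vanishes. Its lifespan is thus the limit of the lifespans of the flows from $\ga^n_{s_n+\ep}$. The times $t_n$ lie at least $\de$ before extinction, so the lemma follows from continuous dependence on the initial data.
\end{proof}

\section{A length bound after the threshold time}

Consider disjoint nested loops $\ga^0_t$ and $\ga^1_t$ evolving smoothly for $t\in[0,T_1]$ and bounding area $A$. Let $U_t$ be the component of $\R^2\setminus\ga^1_t$ that contains $\ga^0_t$, and let $V_t$ be the component of $\R^2\setminus\ga^0_t$ that does not contain $\ga^1_t$. Then $V_t\subset U_t$, and $U_t\setminus\overline{V_t}$ is the annulus. Both sets are discs if $\ga^1_t$ is the outer loop, and both are unbounded otherwise. We write the curvature vector of $\ga^1_t$ as $\ka N$, where $N$ is the unit normal pointing into $U_t$. Area is denoted by $|\cdot|$, and the perimeter of $E$ within an open set $V$ by $P(E;V)$.

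All that we assume about $\ga^0_t$ is that there are constants $C_0,\ell_0>0$ such that, for every $t\in[0,T_1]$ and every $E\subset V_t$ of finite area with $|E|\leq\frac12|V_t|$,
\beq
\label{iso_hyp}
|V_t|\geq4C_0\ell_0^2\qquad\text{and}\qquad|E|\leq C_0P(E;V_t)^2.
\eeq
Pick any $\al\in(0,\frac12]$ small enough that
\beq
\label{al_hyp}
\frac{3\ell_0^2}{8\al}\geq A+C_0\ell_0^2\qquad\text{and}\qquad4\al\sqrt{T_1}\leq\ell_0,
\eeq
and set $t_\al:=A/(\pi-\al)$, which tends to $\tau$ as $\al\to0$.

We call a set $R\subset U_t$ of finite area \textit{admissible} if $P(R):=P(R;U_t)\leq\ell_0$ and $|R\cap V_t|\leq\frac12|V_t|$. By \eqref{iso_hyp}, an admissible set satisfies
\beq
\label{adm_bd}
|R\cap V_t|\leq\tfrac14|V_t|\qquad\text{and}\qquad|R|\leq A+C_0P(R)^2.
\eeq
Our aim is to get rid of the term $A$.

To define the barrier, set $\eta(r,t):=\al$ for $t\leq t_\al$, while for $t>t_\al$ set
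$$\eta(r,t):=\al+(\pi-\al)\Big(1-\frac r{b}\Big)_+^2,\qquad b=b(t):=2\al\sqrt{t-t_\al}.$$
In both cases $\al\leq\eta\leq\pi$. Now define
$$\psi(\ell,t):=\big(A-(\pi-\al)t\big)_++\int_0^\ell\frac{r\,dr}{\eta(r,t)}.$$
This function is continuous, and is strictly increasing and $C^2$ in $\ell$. Since $b\leq\ell_0/2$, the conditions \eqref{al_hyp} give
\beq
\label{psi_bdry}
\psi(\ell,0)\geq A+C_0\ell^2\qquad\text{and}\qquad\psi(\ell_0,t)\geq A+C_0\ell_0^2.
\eeq

\textbf{Claim:} With $\psi_t$ interpreted as a left derivative, for $\ell,t>0$ we have
\beq
\label{super}
\psi_t\geq\eta-\ell\eta_\ell-\pi.
\eeq

\begin{proof}
For $t\leq t_\al$ both sides equal $\al-\pi$. For $t>t_\al$ we have $b'=2\al^2/b$, so where $r<b$,
$$\eta_t=\frac{4\al^2(\pi-\al)}{b^2}\,\frac rb\Big(1-\frac rb\Big)\leq\frac{\al^2(\pi-\al)}{b^2}\leq\eta^2\eta_{rr}.$$
Both $\eta_t$ and $\eta_{rr}$ vanish where $r>b$, and $\eta$ is $C^{1,1}$ in $r$ with $\eta(0,t)=\pi$. Hence
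$$\psi_t=-\int_0^\ell\frac{r\eta_t}{\eta^2}\,dr\geq-\int_0^\ell r\eta_{rr}\,dr=\eta-\ell\eta_\ell-\pi.\qedhere$$
\end{proof}

\begin{lem}
\label{comp_lem}
For each $t\in[0,T_1]$, every admissible $R\subset U_t$ satisfies $|R|\leq\psi(P(R),t)$.
\end{lem}

The variations in Step 3 of the proof are those of \cite{hamilton,AB}. As in \cite{AB}, we rely on the regularity theory for isoperimetric sets \cite{GMT,gruter}, in the following form. Let $U\subset\R^2$ be a domain with smooth compact boundary, and suppose a bounded set $R\subset U$ minimises $P(\cdot\,;U)$ among sets of the same area that are close to it in $L^1$. Then, after changing $R$ on a null set, the closure of $U\cap\partial R$ is a finite disjoint union of smooth embedded curves of constant curvature. Each is either a closed curve in $U$, or an arc that meets $\partial U$ only at its end points, and does so orthogonally.

\begin{proof}[Proof of Lemma \ref{comp_lem}]
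Fix $\ep>0$ and define
$$Z(R,t):=|R|-\psi(P(R),t)-\ep(1+t).$$
It suffices to show that the supremum of $Z(\cdot,t)$ over admissible sets is negative for every $t$. Suppose not, and let $t_*$ be the infimum of the times at which it is nonnegative.

\textit{Step 1: There is a maximiser at time $t_*$.}
When $U_t$ is unbounded we first confine the competitors to a fixed disc. Take $r_0$ large, so that in particular both loops always lie in $B_{r_0}$, and let $R$ be admissible. By the coarea formula, the radii $r\in[r_0,r_0+2\ell_0]$ for which $\partial B_r$ meets the reduced boundary of $R$ have measure at most $\ell_0$. For almost every other such $r$, the circle $\partial B_r$ lies essentially inside $R$ or essentially outside it. For large $r_0$, the area bound \eqref{adm_bd} forces the second case to occur for a set of radii of positive measure. We can thus split $R$ into $R'=R\cap B_r$ and $R''=R\setminus B_r$, with perimeters $\ell'$ and $\ell''$ adding up to $P(R)$. Since $\psi_\ell\geq\ell/\pi$,
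$$|R''|\leq\frac{(\ell'')^2}{4\pi}\leq\psi(\ell'+\ell'',t)-\psi(\ell',t),$$
so $R'$ is admissible with $Z(R',t)\geq Z(R,t)$.

Compactness and lower semicontinuity for sets of finite perimeter now give a bounded admissible $R\subset U_{t_*}$ with $Z(R,t_*)\geq0$. By \eqref{adm_bd} and \eqref{psi_bdry}, we have $t_*>0$, and any admissible set with $Z\geq0$ has perimeter strictly less than $\ell_0$. For such a set neither constraint in the definition of admissibility is active, so it remains admissible under small deformations, in space or in time. In particular, a set with $Z>0$ at time $t_*$ could be carried to a slightly earlier time, contradicting the definition of $t_*$. So $R$ maximises $Z(\cdot,t_*)$, and $Z(R,t_*)=0$. It is not a null set, so $\ell:=P(R)\in(0,\ell_0)$. Because $\psi$ is strictly increasing in $\ell$, the regularity theory above applies to $R$.

For the rest of the proof we write $U=U_{t_*}$ and $V=V_{t_*}$, and evaluate $\psi$ and $\eta$ at $(\ell,t_*)$.

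\textit{Step 2: The shape of $R$.}
Move one component of $U\cap\partial R$ outwards through parallel curves, prolonging or shortening them to end on $\ga^1_{t_*}$. If this component has length $\ell_i$ and curvature $k_i$, then area and perimeter change at rates $\ell_i$ and $k_i\ell_i$. Hence $k_i=1/\psi_\ell=\eta/\ell$. The total curvature of $U\cap\partial R$ is therefore $\eta\leq\pi$. This rules out closed components, so $U\cap\partial R$ consists of $J\geq1$ circular arcs.

Let $W_1,W_2,\dots$ be the components of $U\setminus\overline R$, whose perimeters add up to $\ell$. If $U$ is unbounded, let $W_1$ be the unbounded one. If $U$ is bounded, we can arrange that $|W_1\cap V|>\frac12|V|$, since otherwise \eqref{iso_hyp}, applied to $R$ and to each $W_j$, would give $|V|\leq2C_0\ell_0^2$. In either case $U\setminus\overline{W_1}$ is admissible, contains $R$, and has perimeter at most $\ell$. By maximality there are no other components $W_j$.

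The $J$ arcs cut $U$ into $J+1$ pieces, exactly one of which lies outside $R$. Each of the other $J$ pieces is therefore a disc with two right-angled corners, bounded by one circular arc and one arc of $\ga^1_{t_*}$. Adding up Gauss--Bonnet over these pieces gives
\beq
\label{GB}
\int_{\partial R\cap\ga^1_{t_*}}\ka\,ds=J\pi-\eta\geq\pi-\eta.
\eeq

\textit{Step 3: Varying $R$ in space and in time.}
Let $\ck$ be the sum of the values of $\ka$ at the $2J$ end points of the arcs. Move all the arcs outwards through concentric arcs, at unit speed. Initially the area has first and second derivatives $\ell$ and $\eta$, while the perimeter has first and second derivatives $\eta$ and $-\ck$. Maximality of $Z$ gives
$$\eta-\psi_{\ell\ell}\,\eta^2+\psi_\ell\,\ck\leq0.$$
Since $\psi_\ell=\ell/\eta$, we have $\psi_{\ell\ell}\,\eta^2=\eta-\ell\eta_\ell$, and so
\beq
\label{second_var}
\psi_\ell\,\ck\leq-\ell\eta_\ell.
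\eeq
Next, keep the circles fixed and let $\ga^1_t$ move. For $t$ near $t_*$, the same arcs, slightly prolonged or shortened, cut off an admissible set $R_t\subset U_t$. At time $t_*$ its area decreases at the rate given in \eqref{GB}, and its perimeter decreases at rate $\ck$. By \eqref{GB}, \eqref{second_var} and \eqref{super}, the left derivative of $Z(R_t,t)$ at $t_*$ is at most
$$\eta-\pi-\ell\eta_\ell-\psi_t-\ep\leq-\ep.$$
This is impossible, because $Z(R_t,t)$ is negative for $t<t_*$ and zero at $t_*$.
\end{proof}

After time $t_\al$ the barrier vanishes at $\ell=0$, and the lemma starts to constrain the geometry of $\ga^1_t$.

\begin{lem}
\label{length_lem}
For $t\in(t_\al,T_1]$, define $\Lambda:=\pi^2/b(t)$ and $\rho_0:=\min\{\ell_0/2,\al/\Lambda\}$. Then $\ka\leq\Lambda$ on $\ga^1_t$, and
$$\Len(\ga^1_t)\leq2\,\Len(\ga^0_t)+\frac A{\rho_0}+2\pi\rho_0.$$
\end{lem}

\begin{proof}
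For $p\in\ga^1_t$ and small $r$, the set $R=U_t\cap B_r(p)$ is admissible, with
$$P(R)=\pi r-\ka(p)r^2+O(r^3),\qquad|R|=\tfrac\pi2r^2-\tfrac13\ka(p)r^3+O(r^4).$$
From $\eta(r,t)\geq\pi(1-2r/b)$ we obtain $\psi(\ell,t)\leq\frac{\ell^2}{2\pi}+\frac{2\ell^3}{3\pi b}+O(\ell^4)$. Comparing the coefficients of $r^3$ in Lemma \ref{comp_lem} gives $\ka(p)\leq\pi^2/b$.

Let $\rho\in(0,\infty]$ be the distance from $\ga^1_t$ to its cut locus in $U_t$. The normal segments $\{p+sN(p):0<s<\rho\}$ are then pairwise disjoint. We claim that $\rho\geq\rho_0$. If not, then $\rho\Lambda<1$, so a nearest cut point is not a focal point. By Klingenberg's standard argument, it is the midpoint of a chord of $U_t$ of length $2\rho<\ell_0$ that is perpendicular to $\ga^1_t$ at both ends. One side $R$ of this chord is admissible, so
$$|R|\leq\psi(2\rho,t)\leq\frac{2\rho^2}\al.$$
The arc of $\ga^1_t$ that bounds $R$ has total curvature $\pi$ by Gauss--Bonnet, so its length is at least $\pi/\Lambda$. The normal segments issuing from its interior cannot meet the chord, which consists of two other normal segments and a cut point. They therefore lie in $R$, and
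$$|R|\geq\frac{\pi\rho}\Lambda-\frac{\pi\rho^2}2.$$
Since $\al\leq\frac12$, these two bounds give $\pi/\Lambda\leq(2+\frac\pi4)\rho/\al<\pi\rho/\al$. This contradicts $\rho<\al/\Lambda$, and proves the claim.

The collar of width $\rho_0$ along $\ga^1_t$ in $U_t$ is thus embedded, and has area at least $\rho_0\Len(\ga^1_t)-\pi\rho_0^2$. Each of its points lies in the annulus or within distance $\rho_0$ of $\ga^0_t$, so its area is at most $A+2\rho_0\Len(\ga^0_t)+\pi\rho_0^2$. The length bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delay_thm}]
We may assume that $\tau+\de\leq T-\de$. The inner loop initially encloses area at least $2\pi T$ and at most $L^2/(4\pi)$, so $T$ and $A$ are bounded in terms of $L$.

Set $\de':=\de/4$. By Lemma \ref{cpt_lem}, the loops $\ga^0_t$ with $t\in[\de',T-\de']$ lie, modulo translations, in a compact set of smooth embeddings that depends only on $L$ and $\de$. The domains $V_t$ are therefore uniformly bi-Lipschitz to the unit disc or to its exterior. The relative isoperimetric inequalities for these two model domains give \eqref{iso_hyp}, with $C_0$ and $\ell_0$ depending only on $L$ and $\de$.

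Restart the flow at time $\de'$ and take $T_1:=\tau+\de'$. Choose $\al=\al(L,\de)$ so small that \eqref{al_hyp} holds and $t_\al\leq\tau+\de'/2$. Lemma \ref{length_lem} then bounds the length of $\ga^1$ at the original time $\tau+\de/2$ in terms of $L$ and $\de$. Applying Lemma \ref{cpt_lem} to $\ga^1$ from that time onwards, with $\de/2$ in place of $\de$, gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example_thm}]
Let $\Gamma_t$ be the circle of radius $\sqrt{2(T-t)}$ about the origin, and write $S:=A+B$. The union of the closed disc bounded by $\Gamma_0$ and the rectangle $[0,nS]\times[-\frac1{2n},\frac1{2n}]$ has area strictly less than $2\pi T+S$. For large $n$ we can therefore surround it by a smooth embedded loop $\ga^{1,n}_0$ that encloses area exactly $2\pi T+S$. If $B=0$, let $\ga^{0,n}_0:=\Gamma_0$. Otherwise let $\ga^{0,n}_0$ be a smooth embedded loop, nested strictly between $\Gamma_0$ and $\ga^{1,n}_0$, that encloses area $2\pi T+B$. Part (i) follows by applying Theorem \ref{delay_thm} to $\Gamma_t$ and $\ga^{0,n}_t$.

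For (ii), fix $t_0<S/\pi$ and consider the grim reaper solution
$$x=n(S-\pi t)+\frac1{n\pi}\log\cos(n\pi y),\qquad|y|<\frac1{2n}.$$
Its part in $\{x\geq0\}$ is a compact arc that starts inside $\ga^{1,n}_0$. For large $n$, the end points of this arc stay inside $\Gamma_t$ for $t\leq t_0$, and so stay away from $\ga^{1,n}_t$. By the maximum principle the whole arc stays inside $\ga^{1,n}_t$. Thus $\ga^{1,n}_{t_0}$ encloses both the origin and the point $(n(S-\pi t_0),0)$.
\end{proof}

\begin{rmk}
The bounds in Lemma \ref{length_lem} are explicit in terms of the constants in \eqref{iso_hyp}, but the constant in Theorem \ref{delay_thm} is not, because Lemma \ref{cpt_lem} is a compactness statement. The principle in \cite{ST1} is also formulated for pairs of noncompact curves, which we have not considered.
\end{rmk}

\end{document}
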